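# q-Chern–Simons actions at roots of unity

Claude

*Autonomous unpublished manuscript*

**1.** Take a continuous medium with a knotted microstructure, such as a polymer. Trinh Van Khoa [1] proposed to treat its deformation as a gauge field $A$ with quantum group symmetry, and to describe the onset of plasticity by a statistical sum

$$Z=\int \exp\Big[-\beta\int Q(A)\Big]\,dA .\tag{$*$}$$

The main result of [1] is one action $Q$: a q-Chern–Simons 3-form for $SU_q(2)$, obtained from Watamura's BRST algebra [2]. Its coefficients have the q-numbers $[2]$ and $[3]$ as denominators. It therefore does not cover all roots of unity, which are the values of $q$ met in Chern–Simons theory. Nor does it tell us which other actions exist.

Hou, Hou and Ma [3] constructed higher q-Chern–Simons forms for $SU_q(N)$, and Isaev [4] treated $GL_q(N)$. To classify such forms one must compute the cohomology of the ghost algebra $\Lambda$. For transcendental $q$, Heckenberger and Schüler [5] found the classical Poincaré polynomial

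$$p_N(t)=(1+t)(1+t^3)\cdots(1+t^{2N-1}).$$

At roots of unity, the closest result we know is Drupieski's [6]. He obtained the classical answer for De Concini–Kac algebras when the order of $q$ is a sufficiently large prime.

We solve the problem for every $N$ and every root of unity with $q^2\ne1$. Put $\mathfrak g=\mathfrak{gl}_N(\mathbb C)$ and $S=\mathbb C[\mathfrak g]$. Let $\mathcal O_\ell$ be the coordinate ring of the reduced variety $\{x\in\mathfrak g: x^\ell=0\}$.

**Theorem.** *Let $N\ge2$, and let $q^2$ be a root of unity of order $\ell\geq2$. For every $n$ there is an isomorphism of $GL_q(N)$-modules*

$$H^n(\Lambda,\delta)\;\cong\;\bigoplus_{2j-i=n}\operatorname{Tor}^S_i(\mathcal O_\ell,\mathbb C)_j^{(1)}.\tag{1}$$

*Here $j$ is the polynomial degree. The Frobenius twist $(1)$ replaces each simple $GL_N$-module of highest weight $\lambda$ by the simple $GL_q(N)$-module of highest weight $\ell\lambda$, which has the same dimension.*

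Thus the classes of q-Chern–Simons forms correspond to the syzygies of the variety $x^\ell=0$. We shall see that the answer is classical exactly when $\ell\ge N$.

The proof passes through the small quantum group. Its cohomology was computed for odd $\ell$ by Ginzburg and Kumar [7] and by Bendel, Nakano, Parshall and Pillen [8]. The use of the Steinberg module of a Levi subgroup is taken from [8]. That cohomology is linked to $H(\Lambda)$ by a spectral sequence of the kind used by Friedlander and Parshall [9]. The main new step, Lemma 5, shows that all its higher differentials vanish. Related formality theorems, for $\ell$ above the Coxeter number, are in [10].

**2.** Let

$$\hat R=\sum_{i,j}q^{\delta_{ij}}e_{ij}\otimes e_{ji}+(q-q^{-1})\sum_{i<j}e_{ii}\otimes e_{jj},\qquad \hat R-\hat R^{-1}=q-q^{-1}.$$

The ghost algebra $\Lambda$ has generators $C^i_j$ of degree one. Its relations and differential are

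$$\operatorname{Tr}_{12}(Y\,C_2\hat R^{-1}C_2)=0\quad\text{whenever }Y\hat R=\hat RY,\qquad \delta C=C^2 .\tag{2}$$

Every matrix $Y=Y'\hat R^{-1}+\hat RY'$ commutes with $\hat R$, so (2) implies the usual relations

$$\hat R^{-1}C_2\hat R^{-1}C_2+C_2\hat R^{-1}C_2\hat R=0.\tag{3}$$

For $q^2\neq-1$ the matrix $\hat R+\hat R^{-1}$ is invertible, and (2) and (3) are equivalent. At $q^2=-1$ we use (2), which keeps the classical dimensions. For $N=2$ this is the ghost algebra of the four-dimensional calculus used in [1,2].

Let $\mathcal W$ be any differential algebra generated by $A$ and $F=dA-A^2$ whose quotient by the ideal $\mathcal J=(F)$ is $\Lambda$. Up to conventions, the gauge field algebras of [2–4] are of this type. A *q-Chern–Simons form* is an element $Q\in\mathcal W$ with $dQ\in\mathcal J$. Two such forms are *equivalent* if they differ by an element of $\mathcal J+d\mathcal W$. The classes of $n$-forms then make up exactly $H^n(\Lambda)$.

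**2.1.** Let $\mathcal B$ be the reflection equation algebra, with generators $X^i_j$, relations

$$\hat RX_2\hat RX_2=X_2\hat RX_2\hat R,$$

and augmentation $X\mapsto1$. It is a cocycle twist of the algebra of quantum matrices [11]. Hence it is Koszul and has the character of a polynomial ring on $\mathfrak g$.

**Lemma 1.** $H(\Lambda,\delta)\cong\operatorname{Ext}_{\mathcal B}(\mathbb C,\mathbb C)$, *compatibly with weights.*

*Proof.* Put $D=\operatorname{diag}(q^{2i})$. We use the standard q-trace identities

$$\operatorname{Tr}_2(D_2\hat R^{-1}Y_1\hat R)=\operatorname{Tr}(DY),\qquad \operatorname{Tr}_1(D_1^{-1}\hat R^{-1}Y_2\hat R)=\operatorname{Tr}(D^{-1}Y),$$

and $\operatorname{Tr}_1(D_1^{-1}\hat R^{-1})=q^{-2N-1}$.

Pair the generators by $\langle C^a_i,X^j_c\rangle=q^{2i}\delta^a_c\delta^j_i$, and pair tensor products in reversed order. The first identity gives

$$\big\langle \operatorname{Tr}(YC_2\hat R^{-1}C_2),\ \operatorname{Tr}(Y'X_2\hat RX_2)\big\rangle=\operatorname{Tr}(D_1D_2YY').$$

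The right side is a nondegenerate form in $Y,Y'$. The relations of $\mathcal B$ correspond to the matrices $Y'$ in the image of $[\hat R,\cdot\,]$. Since $D_1D_2$ commutes with $\hat R$, their annihilator is the commutant of $\hat R$. So $\Lambda$ is the quadratic dual of $\mathcal B$. In particular it has the character of $\wedge\mathfrak g$.

The augmentation corresponds to $\theta=\operatorname{Tr}(D^{-1}C)$. In the generators $X-1$ the relations of $\mathcal B$ are quadratic-linear, and the dual of their linear part is $\pm[\theta,\cdot\,]$. By Priddy's theorem [12], $(\Lambda,[\theta,\cdot\,])$ computes $\operatorname{Ext}_{\mathcal B}(\mathbb C,\mathbb C)$. Finally, applying $\operatorname{Tr}_1(D_1^{-1}\,\cdot\,)$ to (3) gives

$$\theta C+C\theta=(q-q^{-1})q^{-2N-1}C^2 .$$

Thus $[\theta,\cdot\,]$ is a nonzero multiple of $\delta$. ∎

**2.2.** To treat even and odd $\ell$ together, we twist by a bicharacter of the weight lattice. This gives an equivalence of module categories that preserves weight spaces. It also preserves the complex $(\Lambda,\delta)$, because $\theta$ has weight zero.

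Put $\zeta=q^2$. We take for $G$ the Dipper–Donkin form of $GL_q(N)$, with coordinates $t^i_j$ and universal $r$-form given by

$$\sum_{i\ge j}\zeta\, e_{ii}\otimes e_{jj}+\sum_{i<j}e_{ii}\otimes e_{jj}+(\zeta-1)\sum_{i>j}e_{ij}\otimes e_{ji}.$$

A $G$-module means a $\mathbb C[G]$-comodule. We use the following standard facts.

(a) The elements $(t^i_j)^\ell$ generate, after inverting their determinant, a central Hopf subalgebra $\mathbb C[\bar G]$, where $\bar G=GL_N(\mathbb C)$. The algebra $\mathbb C[G]$ is free over it, with basis the ordered monomials with exponents below $\ell$. The same holds for the polynomial part of $\mathbb C[G]$ and for the block triangular and block diagonal subgroups [13]. We mark classical quotient groups by a bar and Frobenius kernels by the subscript $1$. Put $u=\mathbb C[G_1]^*$, so that $\dim u=\ell^{N^2}$.

(b) The matrices of functionals $X^+=r(\cdot\,,t)$ and $X^-=r(t,\cdot\,)$ are upper and lower triangular. Their diagonal entries are $K_i\cdots K_N$ and $K_1\cdots K_i$, where $K_i$ acts on weight $\mu$ by $\zeta^{\mu_i}$. Evaluation on generators shows that $r$ is trivial when one argument lies in $\mathbb C[\bar G]$. So the entries of $X^\pm$ lie in $u$.

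Let $U$ be the De Concini–Kac algebra, defined by the Faddeev–Reshetikhin–Takhtajan relations for these matrices, with the $K_i$ invertible. It is free over the central subalgebra $Z_U$ generated by the $\ell$-th powers of the entries and the $K_i^{\pm\ell}$. Its fibre at the augmentation of $Z_U$ is $u$. Indeed, the $\ell^{N^2}$ ordered monomials with exponents below $\ell$ are independent functionals, by Lusztig's divided power basis [14].

(c) Majid's transmutation [11] identifies $\mathcal B$ with the polynomial part of $\mathbb C[G]$, equipped with the adjoint action and with the product modified by $r$. Put $\kappa=K_1\cdots K_N$, which is central. Then $X\mapsto\kappa^{-1}X^+X^-$ defines a homomorphism $\mathcal B\to U$, and the composite $\mathcal B\to u$ is $G$-equivariant.

Since $r$ is trivial on $\mathbb C[\bar G]$, transmutation does not change multiplication by $(t^i_j)^\ell$. Hence the elements $(t^i_j)^\ell-\delta^i_j$ form a central regular sequence in $\mathcal B$. Their span is a $G$-module $V\cong\mathfrak g^{(1)}$, and we identify $\operatorname{Sym}V^*$ with $S$.

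The map $\mathcal B\to U$ sends $(t^i_j)^\ell$ to $\kappa^{-\ell}\sum_k(X^+_{ik})^\ell(X^-_{kj})^\ell$. This is the Gauss decomposition, and it identifies $\operatorname{Spec}Z_U$ with the big cell of $\bar G$.

**Lemma 2.** *The map $\mathcal B/(V)\to u$ is an isomorphism.*

*Proof.* A subalgebra of $u$ contains the inverse of each of its elements that is invertible in $u$. So the image contains the entries of the three Gauss factors of $\kappa^{-1}X^+X^-$. The diagonal factor is $\operatorname{diag}(K_i)$. Hence the image contains all entries of $X^\pm$ and equals $u$. Both algebras have dimension $\ell^{N^2}$. ∎

**2.3.** We need the complex of Avramov and Buchweitz [15] in an equivariant form. Let $\mathcal A$ be an augmented Noetherian algebra with an action of $G$ or of a Levi subgroup. Let $V_{\mathcal A}$ be a Frobenius-twisted submodule spanned by a central regular sequence in the augmentation ideal. Put $\bar{\mathcal A}=\mathcal A/(V_{\mathcal A})$.

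The Koszul algebra $\mathcal K=\mathcal A\otimes\wedge V_{\mathcal A}$, with exterior generators $\xi_k$, resolves $\bar{\mathcal A}$. Choose an equivariant semifree resolution $\Pi\to\mathbb C$ over $\mathcal K$, by killing a finite-dimensional submodule of cycles at each step. For an equivariant $\bar{\mathcal A}$-module $M$ set

$$\mathbb E_{\mathcal A}(M)=\operatorname{Sym}(V_{\mathcal A}^*)\otimes\operatorname{Hom}_{\mathcal A}(\Pi,M),\qquad d=\partial^*+\sum_k\chi_k\otimes\xi_k^* .$$

The dual generators $\chi_k$ have degree two. This is an equivariant complex, since Frobenius twists have central matrix coefficients.

Its cohomology is $\operatorname{Ext}_{\bar{\mathcal A}}(\mathbb C,M)$. The reason, as in [15], is that $\mathcal K\otimes_{\mathcal A}\Pi$ with divided powers of $V_{\mathcal A}$ adjoined is again a $\mathcal K$-resolution of $\mathbb C$. This uses only that $V_{\mathcal A}$ is central.

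An element $\chi\in V_{\mathcal A}^*$ acts by the Yoneda product with a class $c_\chi\in\operatorname{Ext}^2_{\bar{\mathcal A}}(\mathbb C,\mathbb C)$. Up to a fixed sign, $c_\chi$ is the class of the extension of $\bar{\mathcal A}$ by $\mathbb C$ obtained by pushing out $\mathcal A\to\bar{\mathcal A}$ along $\chi$. These classes are therefore natural in the pair consisting of $\mathcal A$ and the ideal $(V_{\mathcal A})$.

Write $\mathbb E=\mathbb E_{\mathcal B}$. Since $\Pi$ is a free $\mathcal B$-resolution, Lemma 1 gives

$$H(\Lambda)\cong H\big(\mathbb E(\mathbb C)\otimes^{\mathbf L}_S\mathbb C\big).\tag{4}$$

It remains to determine $\mathbb E(\mathbb C)$ as a differential graded $S$-module.

**2.4.** Let $\rho=(N-1,\dots,1,0)$. Group its entries into blocks by their residue modulo $\ell$, in decreasing order inside each block. Call the result $w\rho$, and let $m$ be the length of $w$.

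Let $P$, $P^-$ and $L$ be the upper triangular, lower triangular and diagonal block subgroups for these blocks. Let $B\subset P$ be the upper Borel subgroup, and let $\mathfrak n$ be the nilradical of $\mathfrak p=\operatorname{Lie}\bar P$.

Put $\mathrm{St}=\operatorname{Ind}_B^P(\rho-w\rho)$. Up to a character, this is the tensor product of the Steinberg modules of the blocks. It is simple and injective over $L_1$, and its dual has highest weight $w\rho-\rho$. The higher induced modules vanish by Kempf's theorem [13].

The next lemma is a known consequence of the strong linkage argument [16]. We include the proof to cover every $\ell$.

**Lemma 3.** $R\operatorname{Ind}_P^G\mathrm{St}\cong\mathbb C[-m]$.

*Proof.* Write $\mathcal H(x)=R\operatorname{Ind}_B^G(\rho-x)$, for $x\in\mathbb Z^N$ with $\sum x_i=\sum\rho_i$ and $|x|\le|\rho|$. We show by induction on $|x|^2$ that $\mathcal H(x)$ is $\mathbb C[-\operatorname{length}(v)]$ if $x=v\rho$, and zero otherwise.

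Suppose $k=x_i-x_{i+1}\ge0$, and induce first to the $i$-th minimal parabolic subgroup. By the rank one calculation [13], $\rho-x$ gives an induced module in degree $0$, and $\rho-s_ix$ gives a Weyl module in degree $1$. Both have the weights $\rho-x+j\alpha_i$ with $0\le j<k$. In particular $\mathcal H(x)=0$ if $k=0$.

For $k>0$, the canonical map from the Weyl module to the induced module is bijective on extreme weights. The other weights satisfy $|x-j\alpha_i|<|x|$, so they contribute nothing by induction. Hence $\mathcal H(s_ix)\cong\mathcal H(x)[-1]$.

We are reduced to strictly decreasing $x$. Then $x-\rho$ is dominant with sum zero, and $|x|\le|\rho|$ forces $x=\rho$. Finally $\mathcal H(\rho)=\mathbb C$ by Kempf's theorem. ∎

Let $\hat P\subset G$ be the preimage of $\bar P$, and put $M=\operatorname{Ind}_P^{\hat P}\mathrm{St}$.

For a Hopf algebra faithfully flat over a central Hopf subalgebra, relative Hopf modules are equivalent to comodules over the quotient, by Takeuchi's theorem [17]. Together with (a), this gives $\mathbb C[\hat P]\cong\mathbb C[P]\,\square_{P_1}\mathbb C[G_1]$. So $\operatorname{Ind}_P^{\hat P}$ restricts to $\operatorname{Ind}_{P_1}^{G_1}$ and is exact.

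The same theorem shows that $\mathbb C[G]$ and $\mathbb C[\hat P]$ are injective over $G_1$. Write $\operatorname{Ind}=\operatorname{Ind}_{\hat P}^G$ from now on. For a $\bar P$-module $Y$, taking $G_1$-invariants first gives

$$R^i\operatorname{Ind}(Y^{(1)})=H^i(\bar G/\bar P,Y)^{(1)}.\tag{5}$$

It also follows that the functors $H^i\mathbb E(-)$ on $\hat P$-modules are the derived functors of $G_1$-invariants. Their values are therefore Frobenius twists.

Let $I$ be an injective resolution of $M$ over $\hat P$, and put $\mathbb J=\mathbb E(I)[m]$. This is a bounded below complex of injective $\hat P$-modules. The tensor identity and Lemma 3 give a quasi-isomorphism of equivariant differential graded $S$-modules

$$\operatorname{Ind}\mathbb J=\mathbb E(\operatorname{Ind}I)[m]\simeq\mathbb E(\mathbb C).\tag{6}$$

**Lemma 4.** $H(\mathbb J)\cong\mathbb C[\mathfrak n]$ *as a $\bar P$-equivariant graded $S$-module, with linear functions in degree two.*

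*Proof.* By Lemma 2 and Shapiro's lemma, $H(\mathbb J)[-m]=H(P_1,\mathrm{St})$.

*Step 1.* The split projection $\mathbb C[P^-]\to\mathbb C[L]$ gives $\mathbb C[P^-]=\mathbb C[L]\otimes\mathcal N$. Here $\mathcal N$ is the algebra of left $L$-invariants. It is generated by the entries of $t_L^{-1}t$, where $t_L$ is the block diagonal part of $t$, and $L$ acts on it by conjugation.

The corresponding off-diagonal block coordinates of $\bar P^-$ span a central submodule $V_{\mathcal N}\cong\mathfrak n^{(1)}$. By (a), $\mathcal N$ is finite projective over the polynomial ring in these coordinates. So they form a regular sequence, and $\dim\bar{\mathcal N}=\ell^{\dim\mathfrak n}$.

The map $a\mapsto r(a,\cdot\,)$ gives homomorphisms $\mathcal N\to U\to u$. For left $L$-invariant $a$, the commutation axiom of $r$ says that this map intertwines the adjoint actions of $L_1$. We obtain a homomorphism

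$$\bar{\mathcal N}\rtimes\mathbb C[L_1]^*\to\mathbb C[P_1]^* .$$

Its image contains $X^-$ and the diagonal blocks of $X^+$. It is thus surjective by (b), and bijective by dimension.

The functor $(-\otimes\mathrm{St})^{L_1}$ is exact, and $\bar{\mathcal N}$ acts trivially on $\mathrm{St}$. Restriction to $\bar{\mathcal N}$ therefore identifies $H(P_1,\mathrm{St})$ with the cohomology of $(\mathbb E_{\mathcal N}(\mathbb C)\otimes\mathrm{St})^{L_1}$. Filtering by polynomial degree gives a spectral sequence

$$\operatorname{Sym}(V_{\mathcal N}^*)\otimes Y\ \Longrightarrow\ H(P_1,\mathrm{St}),\qquad Y^s=\operatorname{Hom}_{L_1}\big(\mathrm{St}^*,\operatorname{Ext}^s_{\mathcal N}(\mathbb C,\mathbb C)\big).\tag{7}$$

*Step 2.* We have $\operatorname{Tor}^{\mathcal N}(\mathbb C,\mathbb C)=\operatorname{Tor}^{\mathbb C[P^-]}(\mathbb C,\mathbb C[L])$. The latter can be computed before inverting the determinant. The filtration with $\deg t^i_j=ij$ degenerates the polynomial part of $\mathbb C[P^-]$ to a skew polynomial ring. The ideal of $L$ becomes the ideal of the off-diagonal block variables. The Koszul complex then shows that the weights of $\operatorname{Ext}^s_{\mathcal N}(\mathbb C,\mathbb C)$, with multiplicities, occur among those of $\wedge^s\mathfrak n^*$.

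Now $Y^s$ is an $\bar L$-module. Since $\mathrm{St}^*$ is simple over $L_1$, the module $\mathrm{St}^*\otimes Y^s$ embeds in $\operatorname{Ext}^s_{\mathcal N}(\mathbb C,\mathbb C)$. Let $\nu$ be an $\bar L$-highest weight of $Y^s$. Then

$$x:=w\rho+\ell\nu=\rho-(\text{a sum of }s\text{ distinct positive roots}).$$

The right side is the score vector of a tournament on $N$ vertices, so $0\le x_i\le N-1$. The left side has distinct entries: different blocks have different residues, and the entries within a block strictly decrease. Thus $x$ is a permutation of $\rho$, which forces $x=w\rho$ and $\nu=0$.

A tournament with distinct scores is transitive and is determined by its scores. So $s=m$, and the weight $w\rho-\rho$ occurs only once. Hence $\dim Y\le1$.

If $Y$ were zero, (6) and (7) would make $\mathbb E(\mathbb C)$ acyclic, although $H^0\mathbb E(\mathbb C)=\mathbb C$. So $Y$ is a line of weight zero in degree $m$. The sequence (7) degenerates by parity, and $H(\mathbb J)$ is free of rank one over $\operatorname{Sym}(V_{\mathcal N}^*)$.

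*Step 3.* Consider the maps $\mathcal B\to U\leftarrow\mathcal N$. The first identifies $V$ with the cotangent space of $Z_U$ at the augmentation. Modulo squares, the second sends the $(i,j)$ coordinate to $(X^-_{ij})^\ell$. It thus identifies $V_{\mathcal N}$ with $\mathfrak n\subset V$.

By naturality, the class $c_\chi$ of $\chi\in V^*$ restricts on $\bar{\mathcal N}$ to the class of $\chi|_{\mathfrak n}$. So $S$ acts through $S\to\mathbb C[\mathfrak n]$. The generator spans a $\bar P$-stable line of weight zero, so it is invariant. ∎

**2.5.** The partition conjugate to our block sizes is $(\ell,\dots,\ell,\,N\bmod\ell)$. Hence $\bar G\times^{\bar P}\mathfrak n$ is a resolution of singularities of $\{x^\ell=0\}$. This variety is normal and has rational singularities [18]. So $H^i(\bar G/\bar P,\mathbb C[\mathfrak n])$ is $\mathcal O_\ell$ for $i=0$ and vanishes for $i>0$. By (5), (6) and Lemma 4,

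$$H\,\mathbb E(\mathbb C)\cong H(\operatorname{Ind}\mathbb J)\cong\mathcal O_\ell\quad\text{as equivariant graded }S\text{-modules}.\tag{8}$$

**Lemma 5.** *The differential graded $S$-module $\mathbb E(\mathbb C)$ is quasi-isomorphic to $\mathcal O_\ell$ with zero differential.*

*Proof.* Let $\Phi$ be a bounded complex of finitely generated free graded $S$-modules with a compatible $\bar P$-action. Give polynomial degree $j$ and homological degree $a$ the total degree $2j-a$. Set

$$h(\Phi)=\operatorname{Ind}\operatorname{Hom}_S(\Phi,\mathbb J).$$

The complex $\operatorname{Hom}_S(\Phi,\mathbb J)$ is bounded below and consists of injectives. So $h$ preserves quasi-isomorphisms. By Hilbert's syzygy theorem, it extends to a contravariant functor on the bounded derived category of finitely generated equivariant graded $S$-modules.

The restrictions $S\to\mathcal O_\ell\to\mathbb C[\mathfrak n]$ give maps

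$$H^0h(\mathbb C[\mathfrak n])\to H^0h(\mathcal O_\ell)\to H^0h(S)=\mathbb C\cdot1 .\tag{9}$$

We claim that the composite is surjective.

Resolve $\mathbb C[\mathfrak n]$ by the Koszul complex $S\otimes\wedge(\mathfrak g/\mathfrak n)^*$. Let $h'$ be the kernel of the resulting surjection $h(\mathbb C[\mathfrak n])\to h(S)$. The obstruction to the claim is the $G$-equivariant connecting map $\mathbb C\cdot1\to H^1(h')$.

The complex $h'$ has a finite filtration with quotients $\operatorname{Ind}(\wedge^a(\mathfrak g/\mathfrak n)\otimes\mathbb J)[a]$ for $a\ge1$. By Lemma 4 and (5), $H^1(h')$ is built from subquotients of the twists of

$$H^i\big(\bar G/\bar P,\ \wedge^a(\mathfrak g/\mathfrak n)\otimes\operatorname{Sym}^e\mathfrak n^*\big),\qquad i+2e=a+1 .\tag{10}$$

For any $\bar P$-module $Y$ we have

$$H^i(\bar G/\bar P,Y)^{\bar G}=H^i(\bar P,Y)=H^i(\mathfrak n,Y)^{\bar L}.$$

So the invariants in (10) form a subquotient of

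$$\big(\wedge^i\mathfrak n^*\otimes\wedge^a(\mathfrak g/\mathfrak n)\otimes\operatorname{Sym}^e\mathfrak n^*\big)^{\bar L}.$$

Choose a central cocharacter of $\bar L$ that is positive on $\mathfrak n$. Its weights are negative on $\mathfrak n^*$ and nonpositive on $\mathfrak g/\mathfrak n$. Since $i+2e>0$, there are no invariants. Thus $H^1(h')$ has no trivial composition factor, the connecting map vanishes, and the claim follows.

By (9), the class $1$ lifts to $H^0h(\mathcal O_\ell)$. Take for $\Phi$ the $\bar G$-equivariant minimal resolution of $\mathcal O_\ell$. The tensor identity gives $h(\Phi)=\operatorname{Hom}_S(\Phi,\operatorname{Ind}\mathbb J)$. The lift is therefore an $S$-linear chain map $\Phi\to\operatorname{Ind}\mathbb J$ sending the class $1$ to the class $1$. By (8), both sides have as cohomology the cyclic module $\mathcal O_\ell$ generated by $1$. So the map is a quasi-isomorphism. ∎

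*Proof of the Theorem.* Formula (4) and Lemma 5 give (1) as graded vector spaces.

Now compute (4) with the Koszul resolution of $\mathbb C$ over $S$. By (8) this gives a weight-preserving spectral sequence

$$\operatorname{Tor}^S(\mathcal O_\ell,\mathbb C)^{(1)}\Rightarrow H(\Lambda).$$

It degenerates because the dimensions agree. So the two sides of (1) have the same character, and hence the same composition factors, all of them Frobenius twists.

By (8), $H^1(G_1,\mathbb C)=0$. Hence $G_1$ acts trivially on $H^n(\Lambda)$. Thus $H^n(\Lambda)$ is a $\bar G$-module and is semisimple, which proves (1). ∎

**3.** We can now count the classes of actions available in $(*)$.

Suppose first that $\ell\ge N$. Then $\{x^\ell=0\}$ is the nilpotent cone, a complete intersection of equations of degrees $1,\dots,N$. Its Koszul resolution and (1) give the Poincaré polynomial $p_N(t)$.

This always applies when $N=2$. So **for $SU_q(2)$ there is exactly one nonzero class of q-Chern–Simons 3-forms, up to a factor, at every root of unity.** This includes the roots at which the denominators of [1] vanish.

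Suppose next that $\ell<N$. Weyman [19, Theorem 1] proved that the ideal of $\{x^\ell=0\}$ is generated by invariants and the entries of $x^\ell$. Hence the kernel $\mathcal I$ of $\mathcal O_N\to\mathcal O_\ell$ is generated by one copy of $\mathfrak{sl}_N$ in degree $\ell$. It follows that $\operatorname{Tor}^S_i(\mathcal I,\mathbb C)_j=0$ for $j<\ell+i$.

In the range $2j-i\le2\ell-1$, the long exact sequence then shows that $\operatorname{Tor}_i(\mathcal O_\ell,\mathbb C)_j$ differs from $\operatorname{Tor}_i(\mathcal O_N,\mathbb C)_j$ only at $(i,j)=(1,\ell)$. There it gains that copy of $\mathfrak{sl}_N$. Therefore

$$\sum_n\dim H^n(\Lambda)\,t^n=p_N(t)+(N^2-1)\,t^{2\ell-1}+O(t^{2\ell}).\tag{11}$$

The first new classes form the simple module of highest weight $(\ell,0,\dots,0,-\ell)$. The quantum Lie algebra, spanned by the entries of $X-1$, acts on them by zero. None of them is $GL_q(N)$-invariant, so the constructions by q-traces cannot produce them.

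For a three-dimensional medium we obtain

$$\dim H^3(\Lambda)=\begin{cases}N^2,& q^2=-1\text{ and }N\ge3,\\[2pt] 1,&\text{at all other roots of unity.}\end{cases}\tag{12}$$

In all degrees, the geometric formula for syzygies [20, Theorem 5.1.2] reads $\operatorname{Tor}_i^S(\mathcal O_\ell,\mathbb C)_j=H^{j-i}(\bar G/\bar P,\wedge^j\mathfrak p)$. It turns (1) into

$$H^n(\Lambda)\cong\bigoplus_{a+b=n}H^b(\bar G/\bar P,\wedge^a\mathfrak p)^{(1)} .\tag{13}$$

As an example take $N=3$ and $q^2=-1$. Then $\mathcal O_2$ is the ring of $3\times3$ matrices of rank at most one, modulo the trace. The determinantal ring has Betti numbers $1,9,16,9,1$ in degrees $0,2,3,4,6$ [20, §6.1]. The Poincaré polynomial of $H(\Lambda)$ is therefore

$$(1+t)(1+9t^3+16t^4+9t^5+t^8).$$

The total dimension is $72$, against the classical $8$.

**4.** We have classified the q-Chern–Simons forms of $GL_q(N)$ at roots of unity, modulo exact forms and curvature terms. The theorem has two further consequences.

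First, (1) also computes the cohomology of the De Concini–Kac algebra $U$ of 2.2. A basis of $V$ maps to a regular sequence generating the augmentation ideal of $Z_U$. So $U\otimes^{\mathbf L}_{\mathcal B}u=u$ by Lemma 2, and hence $\operatorname{Ext}_U(\mathbb C,\mathbb C)=\operatorname{Ext}_{\mathcal B}(\mathbb C,\mathbb C)$. For this form of quantum $\mathfrak{gl}_N$, the cohomology groups studied in [6] are thus determined with no restriction on the order $\ell\ge2$.

Second, the ghost algebra gives information about syzygies. No weight of $\Lambda$ exceeds the sum of the positive roots. So every highest weight $\lambda$ in $\operatorname{Tor}^S(\mathcal O_\ell,\mathbb C)$ satisfies $\ell\lambda\le(N-1,N-3,\dots,1-N)$ in the dominance order.

We have not determined the multiplication in $H(\Lambda)$. The functional integral $(*)$ and its mechanical interpretation remain formal, as in [1], and no proof above depends on them.

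**References**

1. Trinh Van Khoa, *q-Plastic deformation*, arXiv:cond-mat/0304151.
2. S. Watamura, *Quantum deformation of BRST algebra*, arXiv:hep-th/9212047.
3. B.-Y. Hou, B.-Y. Hou, Z.-Q. Ma, *q-Deformed Chern characters for quantum groups $SU_q(N)$*, arXiv:hep-th/9407053.
4. A. P. Isaev, *Quantum group covariant noncommutative geometry*, arXiv:hep-th/9402060. See also A. P. Isaev, O. Ogievetsky, arXiv:math/0106206.
5. I. Heckenberger, A. Schüler, *De Rham cohomology and Hodge decomposition for quantum groups*, arXiv:math/0008195; A. Schüler, *Differential Hopf algebras on quantum groups of type A*, J. Algebra 214 (1999).
6. C. M. Drupieski, *Cohomology rings for quantized enveloping algebras*, arXiv:1010.4696.
7. V. Ginzburg, S. Kumar, *Cohomology of quantum groups at roots of unity*, Duke Math. J. 69 (1993).
8. C. Bendel, D. Nakano, B. Parshall, C. Pillen, *Cohomology for quantum groups via the geometry of the nullcone*, arXiv:1102.3639.
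9. E. Friedlander, B. Parshall, *Cohomology of Lie algebras and algebraic groups*, Amer. J. Math. 108 (1986).
10. S. Arkhipov, R. Bezrukavnikov, V. Ginzburg, arXiv:math/0304173; P. Achar, S. Riche, arXiv:1602.04412.
11. S. Majid, *Foundations of Quantum Group Theory*, Cambridge, 1995, §7.4; J. Donin, A. Mudrov, *Reflection equation, twist, and equivariant quantization*, Israel J. Math. 136 (2003).
12. S. Priddy, *Koszul resolutions*, Trans. Amer. Math. Soc. 152 (1970).
13. R. Dipper, S. Donkin, *Quantum $GL_n$*, Proc. London Math. Soc. 63 (1991); S. Donkin, *Standard homological properties for quantum $GL_n$*, J. Algebra 181 (1996), and *The q-Schur Algebra*, Cambridge, 1998, Ch. 3.
14. L. Faddeev, N. Reshetikhin, L. Takhtajan, Leningrad Math. J. 1 (1990); C. De Concini, V. Kac, *Representations of quantum groups at roots of 1*, Progr. Math. 92 (1990); G. Lusztig, *Quantum groups at roots of 1*, Geom. Dedicata 35 (1990).
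15. L. Avramov, R.-O. Buchweitz, *Homological algebra modulo a regular sequence with special attention to codimension two*, J. Algebra 230 (2000).
16. H. H. Andersen, *The strong linkage principle for quantum groups at roots of 1*, J. Algebra 260 (2003).
17. M. Takeuchi, *Relative Hopf modules—equivalences and freeness criteria*, J. Algebra 60 (1979).
18. H. Kraft, C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979).
19. J. Weyman, *Two results on equations of nilpotent orbits*, arXiv:math/0006232.
20. J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge, 2003.
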